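\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{enumerate}
\usepackage{hyperref}

\title[Iterative Galois groups from one chart]{Iterative differential Galois groups from one chart:\\ An elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 12H05; Secondary 03C60, 14L10}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\dd{\partial}
\def\UU{\mathcal{U}}
\def\CC{\mathcal{C}}
\def\XX{\mathcal{X}}
\def\DD{\mathbb{D}}
\newcommand{\Arc}{\mathcal{A}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\dgen}[1]{\langle #1 \rangle}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\gal}{\operatorname{gal}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Aut}{\operatorname{Aut}}
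\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\trdeg}{\operatorname{tr.deg}}

\begin{document}

\begin{abstract}
We give an elementary proof of Moreno's theorem that the Galois group of a strongly normal extension of iterative differential fields of positive characteristic is an algebraic group over the constants. The group is covered by translates of one chart, and the regularity of the transition maps and of the group law comes from comparing coefficients in a basis. No stability theory, group chunk theorem or differential scheme is used. Short arguments then give the Galois correspondence, the $G$-primitive element theorem and the description of these extensions by logarithmic differential equations.
\end{abstract}

\maketitle

\section{Introduction}

Differential Galois theory rests on the fact that certain groups of field automorphisms are algebraic groups. For a linear equation this is easy to see, since the automorphisms act by matrices. For the strongly normal extensions of Kolchin \cite{Kolchin} no ambient group is given, and the variety has to be constructed. In positive characteristic, where derivations are replaced by iterative derivations, the subject was developed by Okugawa \cite{Okugawa} and, for linear equations, by Matzat and van der Put \cite{MvdP}. Moreno \cite{Moreno} introduced a class of strongly normal extensions generalizing both, and proved that their Galois groups are algebraic. His fields are closed under $p$th roots inside a universal domain, so they are usually not finitely generated.

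The known constructions of the variety all need some machinery. Kolchin used his own axiomatic theory of algebraic groups. Bia\l ynicki-Birula \cite{BB} relied on Weil's theorem on birational group laws \cite{Weil}. Kovacic \cite{Kovacic}, in characteristic zero, developed a theory of differential schemes and applied it to the tensor square of the extension. Model theorists, following Poizat \cite{Poizat} and Pillay \cite{Pillay}, use binding groups; see \cite{LSM} and, for difference fields, \cite{KM} for recent work of this kind. Moreno's proof belongs to this last family. It uses stability, finite multiplicity, uniform internality and elimination of imaginaries to get a type-definable group in the constants. It then invokes the definability of such groups and the Weil--van den Dries--Hrushovski theorem \cite{vdD}\cite[Theorem 4.13]{Poizat2}.

Our proof needs none of these results. We first use Wronskians to find a finitely generated field $L$ that can stand in for the whole extension, and this disposes of inseparability. We then consider families of automorphisms given by rational functions with coefficients in $L$. One such family is a chart for the Galois group. Everything that remains to be checked follows from a three-line observation: a rational function with coefficients in $L$ that takes constant values is regular over the constants wherever it is defined. From model theory we keep only the existence of a universal domain and the description of its definable closure.

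Several ingredients are old. The constants of the compositum of a field with a conjugate appear in \cite{Kolchin}, \cite{BB} and \cite{Kovacic}. The last of these, which also does without Weil's theorem, is the closest to our construction. Using Wronskians to specialize strong isomorphisms goes back to Kolchin. Covering a group by translates of a chart is familiar from \cite{Weil} and \cite{vdD}. Passing to a field generated by translates is the usual remedy for inseparability, as in Serre \cite{Serre} and in Hrushovski's proof. Describing a group of automorphisms by its algebraic families is an idea of Ramanujam \cite{Ramanujam}. What we contribute is the short route through these ideas, in Moreno's generality.

Section \ref{sec:alg} collects the algebra we need. Section \ref{sec:sn} proves the main theorem (Theorem \ref{th:main}); the proof is complete at the end of subsection \ref{ssec:group}. The rest of the paper shows that the other theorems of \cite{Moreno} come just as cheaply, without his auxiliary structures and prime models. We obtain the Galois correspondence (Theorem \ref{th:corr}) and primitive elements (Theorem \ref{th:pet}). Section \ref{sec:log} treats existence and uniqueness for logarithmic equations (Theorem \ref{th:eu}), and section \ref{sec:circle} compares the two kinds of extension (Theorem \ref{th:equiv}). Statement numbers in \cite{Moreno} refer to the 2009 preprint.

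The reader needs only field theory and the basic language of varieties.

\section{Iterative differential algebra: What we need}\label{sec:alg}

An \textbf{iterative derivation} on a ring $R$ is a sequence of maps $\dd=(\dd_i)_{i\geq 0}$, with $\dd_0=\mathrm{id}$ and $\dd_i\dd_j=\binom{i+j}{i}\dd_{i+j}$, such that
\[\DD\colon R\to R[[\epsilon]],\qquad \DD(x)=\sum_i\dd_i(x)\epsilon^i\]
is a ring homomorphism. We call $R$ an \textbf{ID-ring}, write $C_R=\{x:\DD(x)=x\}$ for its \textbf{constants}, and call it \textbf{non-trivial} if $\dd_1\neq0$. Iterative derivations extend uniquely to localizations, to tensor products over an ID-field, and to separable algebraic field extensions \cite{Okugawa}. Embeddings and automorphisms of ID-fields are understood to commute with $\dd$.

Fix $p>0$. Let $\UU$ be a large saturated model of $SCH_p$, the model companion of the theory of ID-fields of characteristic $p$, and put $\CC=C_\UU$. The fields we consider are small unless they contain $\CC$. For an ID-subfield $M$ of $\UU$, we write $M\dgen{a}$ for the ID-field generated by $a$ over $M$, and $M^a$ for the algebraic closure of $M$ in $\UU$. We put
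\[M^s=\{x\in\UU: x^{p^n}\in M\text{ for some }n\}.\]
The compositum $M\CC$ is an ID-field.

The next fact is Ziegler's quantifier elimination \cite{Ziegler} combined with saturation, together with \cite[Proposition II.2]{Benoist}.

\begin{fact}\label{fact:U}
The field $\UU$ is separably closed, $\ker\dd_1=\UU^p$, and $\CC$ is algebraically closed. Let $M$ be a small ID-subfield of $\UU$.
\begin{enumerate}[(a)]
\item Small ID-field extensions of $M$ embed in $\UU$ over $M$, and embeddings $M\to\UU$ extend to automorphisms of $\UU$.
\item The fixed field of $\Aut(\UU/M)$ is $\dcl(M)=M^s$.
\end{enumerate}
\end{fact}

The \textbf{Wronskians} of $z_1,\dots,z_n$ are the determinants $\det(\dd_{i_k}z_l)_{k,l}$, for all choices of $i_1,\dots,i_n\geq0$. The following lemma is standard.

\begin{lemma}\label{lem:basic}
Let $M\subseteq N$ be ID-subfields of $\UU$.
\begin{enumerate}[(a)]
\item Elements of $M$ are linearly dependent over $C_M$ if and only if their Wronskians vanish. In particular, $M$ and $\CC$ are linearly disjoint over $C_M$.
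\item If $N\subseteq M\CC$, then $N=MC_N$.
\item If $M=M^s$ is non-trivial, then $\UU/M$ is separable and $(M\CC)^s=M\CC$.
\item The minimal primes of any ID-ring are stable under $\dd$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) One direction is clear. If the Wronskians vanish, take a shortest relation $\sum_l\lambda_l\DD(z_l)=0$ over $M$, with one coefficient equal to $1$. Suppose $\dd_i\lambda_l=0$ for all $l$ and $0<i<k$. Applying $\dd_k$ to the equations $\sum_l\lambda_l\dd_mz_l=0$ gives $\sum_l\dd_k(\lambda_l)\DD(z_l)=0$. This relation is shorter, so it is trivial. By induction the $\lambda_l$ are constants.

(b) Write $y\in N$ as a quotient of $\CC$-linear combinations of elements $v_1,\dots,v_n\in M$ that are independent over $\CC$. The $2n$ elements $v_i,yv_i$ of $N$ are dependent over $\CC$, hence over $C_N$. Solve such a relation for $y$.

(c) On $M$, the operator $\dd_1$ is $M^p$-linear, has kernel $M^p$, and satisfies $\dd_1^p=0$. So $[M:M^p]\leq p$, and any $t\in M$ with $\dd_1t\neq0$ is a $p$-basis of $M$. As $t\notin\UU^p$, the extension $\UU/M$ is separable. Also $M\CC=(M\CC)^p(t)$ has degree $p$ over $(M\CC)^p$, which forces $M\CC\cap\UU^p=(M\CC)^p$.

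(d) If $\pp$ is prime, the kernel of $\DD\colon R\to(R/\pp)[[\epsilon]]$ is a $\dd$-stable prime contained in $\pp$.
\end{proof}

\section{Iterative strongly normal extensions}\label{sec:sn}

\subsection{Definition and first properties}

\begin{definition}[{\cite[Definition 3.1]{Moreno}}]\label{def:sn}
Let $F\subseteq K$ be non-trivial definably closed ID-subfields of $\UU$. We call $K/F$ \textbf{strongly normal} if
\begin{enumerate}
\item $C_F=C_K$, and this field, denoted $C$, is algebraically closed;
\item $K=F\dgen{a}^s$ for a finite tuple $a$;
\item $\sigma(K)\subseteq K\CC$ for every $F$-embedding $\sigma\colon K\to\UU$;
\item $F^a\cap K=F\dgen{d}^s$ for a finite tuple $d$.
\end{enumerate}
We put $\Gal(K/F)=\Aut(K\CC/F\CC)$ and $\gal(K/F)=\Aut(K/F)$.
\end{definition}

For the rest of this section $K/F$ is strongly normal and $\Gamma=\Gal(K/F)$.

\begin{lemma}\label{lem:ext}
Every $F$-embedding $\sigma\colon K\to\UU$ extends to a unique element of $\Gamma$.
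\end{lemma}
\begin{proof}
Both $K$ and $\sigma(K)$ are linearly disjoint from $\CC$ over $C$, so $\sigma$ extends uniquely to an isomorphism $K\CC\to\sigma(K)\CC$ fixing $\CC$. Extend $\sigma$ also to $\theta\in\Aut(\UU/F)$. Condition (3) for $\theta$ and $\theta^{-1}$ gives $\sigma(K)\CC=\theta(K\CC)=K\CC$.
\end{proof}

Thus $\gal(K/F)$ is a subgroup of $\Gamma$, and the set $\XX$ of realizations of $\tp(a/F)$ is the orbit $\Gamma a$. By Fact \ref{fact:U}(a), every $F$-embedding of an intermediate ID-field into $\UU$ is the restriction of an element of $\Gamma$.

\begin{lemma}\label{lem:fg}
The field $L_0=F\dgen{a}$ is finitely generated over $F$. There is $\tau\in\Gamma$ such that $\tau(K)$ and $K$ are algebraically independent over $F$.
\end{lemma}
\begin{proof}
Let $E=F^a\cap K$. As $E/F$ is separable algebraic, $F(d)$ is an ID-field, and (4) gives $E=F(d)$. Subextensions of finitely generated extensions are finitely generated, so we may add $d$ to $a$ and assume $E\subseteq L_0$.

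By Lemma \ref{lem:basic}(c), $K/E$ is regular, so $K\otimes_EL_0$ is a domain. Embedding its fraction field in $\UU$ over $K$, we get $\tau\in\Gamma$ such that $\tau(L_0)$ is linearly disjoint from $K$ over $E$. This gives the second assertion. By (3), $\tau(a)$ lies in $K(c)$ for a finite tuple $c$ of constants. Since $K(c)$ is an ID-field, it contains $K\tau(L_0)$, which is therefore finitely generated over $K$. By linear disjointness, $L_0$ is finitely generated over $E$, hence over $F$.
\end{proof}

\subsection{The Galois group is an algebraic group}\label{ssec:group}

Here is the main theorem. It is Theorem 3.5 of \cite{Moreno}, together with his Fact 3.8 and Theorem 5.3. The dimension formula is proved there only when $F=F^a$.

\begin{theorem}\label{th:main}
There are an algebraic group $G$ over $C$ and a group isomorphism
\[\mu\colon\Gal(K/F)\to G(\CC)\]
under which the action on $\XX$ is $(F\cup\{a\})$-definable. Moreover, $\mu(\gal(K/F))=G(C)$ and $\dim G=\trdeg(K/F)$.
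\end{theorem}

Since $G(\CC)$ and $\XX$ are only type-definable, definability of the action means that it is the restriction of a definable function. We begin by replacing $K$ with a finitely generated field.

\begin{lemma}\label{lem:L}
There is an ID-field $L$, finitely generated over $F$ as a field, such that $K=L^s$ and $L\CC$ is stable under $\Gamma$.
\end{lemma}
\begin{proof}
For $\sigma\in\Gamma$, let $\pp_\sigma$ be the kernel of the map $k\otimes y\mapsto k\sigma(y)$ on the ID-ring $R=K\otimes_FL_0$. This ring is Noetherian by Lemma \ref{lem:fg}. By Lemma \ref{lem:basic}(d) and Fact \ref{fact:U}(a), its minimal primes have the form $\pp_{\sigma_1},\dots,\pp_{\sigma_r}$.

Let $x\in L_0$. By (3), there are $v_1,\dots,v_n\in K$, independent over $C$, such that each $\sigma_j(x)$ is a quotient of $\CC$-linear combinations of the $v_i$. The Wronskians of the $2n$ elements $v_i\otimes1$, $v_i\otimes x$ then lie in every $\pp_{\sigma_j}$, hence in every prime of $R$. So for every $\sigma\in\Gamma$ the elements $v_i$, $v_i\sigma(x)$ are dependent over $\CC$, and $\sigma(x)\in\CC(v_1,\dots,v_n)$. Doing this for a finite set of generators of $L_0$, we obtain a finite extension $L_1\subseteq K$ of $L_0$ such that $\sigma(L_0)\subseteq L_1\CC$ for all $\sigma\in\Gamma$.

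Let $N\subseteq L_1\CC$ be the ID-field generated by $\CC$ and all the $\sigma(L_0)$. It is stable under $\Gamma$ and under $\Aut(\UU/K)$. By linear disjointness, a basis of $L_1$ over $L_0$ is a basis of $L_1\CC$ over $L_0\CC$. With respect to it, the $L_0\CC$-subspace $N$ has a unique basis in reduced echelon form. By uniqueness, these vectors are fixed by $\Aut(\UU/K)$, so they lie in $K$. Hence $N=L\CC$ for $L=N\cap K$. Finally $L_0\subseteq L\subseteq L_1\CC\cap K=L_1$.
\end{proof}

Fix such an $L=F(b)$, and let $X=\Spec F[b]$ be the locus of the finite tuple $b$ over $F$. As $K/L$ is purely inseparable, restriction identifies $\Gamma$ with $\Aut(L\CC/F\CC)$. As $L\CC\cap K=L$, it identifies $\gal(K/F)$ with the set of $g\in\Gamma$ such that $g(L)=L$.

Varieties are reduced, but not necessarily irreducible. We identify a variety $S$ over $C$ with $S(\CC)$. Its open subsets and morphisms are always meant to be defined over $C$.

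\begin{definition}
A function $f\colon S\to L\CC$ is \textbf{$L$-regular} if $S$ is covered by affine open sets $S'$ on which $f=P/Q$, with $P,Q\in L\otimes_CC[S']$ and $Q$ nowhere zero. A map $\psi\colon S\to\Gamma$ is a \textbf{family} if $s\mapsto\psi(s)(x)$ is $L$-regular for every $x\in L$.
\end{definition}

\begin{lemma}\label{lem:reg}
Let $f$ be an $L$-regular function on $S$.
\begin{enumerate}[(a)]
\item The set where $f\neq0$ is open, and $1/f$ is $L$-regular there.
\item If $f$ takes its values in $\CC$, then it is a regular function over $C$.
\item If $\psi$ and $\psi'$ are families on $S$ and $S'$, then $(s,s')\mapsto\psi(s)\psi'(s')$ is a family on $S\times S'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Locally $f=\sum k_iP_i/\sum k_iQ_i$, where the $P_i,Q_i$ are regular over $C$ and the $k_i\in L$ are independent over $C$, hence over $\CC$. So $f(s)=0$ exactly when all the $P_i(s)$ vanish, which gives (a). If $f(s)\in\CC$, comparing coefficients gives $P_i(s)=f(s)Q_i(s)$ for all $i$. Some $Q_i(s)$ is non-zero, which gives (b).

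For (c), write the function $s'\mapsto\psi'(s')(x)$ locally in the same form. Then
\[\psi(s)\psi'(s')(x)=\frac{\sum\psi(s)(k_i)\,P_i(s')}{\sum\psi(s)(k_i)\,Q_i(s')},\]
and the denominator does not vanish, because $\psi(s)$ is injective.
\end{proof}

By (a), $\psi$ is a family as soon as the coordinates of $\psi(s)b$ are $L$-regular. Each element of $\gal(K/F)$ is a family on a point. The next lemma puts every element of $\Gamma$ in a family.

\begin{lemma}\label{lem:chart}
Let $\sigma\in\Gamma$, and let $Y\subseteq X\times X$ be the locus of $(b,\sigma b)$ over $F$. There are an irreducible variety $S$ over $C$ of dimension $\dim Y-\dim X$, a dense open $Y'\subseteq Y$, an $F$-morphism $h\colon Y'\to S_F$, and a family $\psi$ on $S$, such that
\begin{enumerate}[(i)]
\item $\psi$ is a bijection onto $\{\rho\in\Gamma:(b,\rho b)\in Y'\}$, with inverse $\rho\mapsto h(b,\rho b)$;
\item $s\mapsto\psi(s)^{-1}$ is also a family;
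\item $\sigma$ is the value of $\psi$ at a point of $S$ that is generic over $C$.
\end{enumerate}
We can choose $Y'$ inside any given dense open subset of $Y$.
\end{lemma}
\begin{proof}
The ID-field $M=F(b,\sigma b)$ contains $L$ and $\sigma(L)$, and lies in $L\CC=\sigma(L)\CC$. By Lemma \ref{lem:basic}(b) there is a finite tuple $c$ of constants with
\[M=F(b,c)=F(\sigma b,c).\]
Let $T$ be the locus of $c$ over $C$. By linear disjointness, both $(b,c)$ and $(\sigma b,c)$ are generic points of $X\times T$ over $F$. So $Y$ is birational to $X\times T$ in two ways. Write $c=h(b,\sigma b)$ with $h$ rational over $F$, and choose a dense open $Y'\subseteq Y$ on which
\[j_1(x,y)=(x,h(x,y))\quad\text{and}\quad j_2(x,y)=(y,h(x,y))\]
are open immersions into $X\times T$. Put $S=\{t\in T:(b,t)\in j_1(Y')\}$. This set contains $c$, and it is open by Lemma \ref{lem:reg}(a). Replace $Y'$ by $h^{-1}(S)$.

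Let $t\in S$. The fibres of $j_1(Y')$ and $j_2(Y')$ over $t$ are isomorphic non-empty open subsets of $X_{F\CC}$, which is an integral variety with function field $L\CC$. They therefore define a field automorphism $\psi(t)$ of $L\CC$ over $F\CC$, given by
\[(\psi(t)b,\,t)=j_2j_1^{-1}(b,t),\qquad(\psi(t)^{-1}b,\,t)=j_1j_2^{-1}(b,t).\]
Both formulas are $L$-regular in $t$, and $\psi(c)b=\sigma b$.

To see that $\psi(t)$ commutes with $\dd$, consider evaluation at $(b,t)$ on the local ring of $X\times T$ at that point. This ring is a localization of $L[c]$. Evaluation fixes $L$ and sends the constants $c$ to the constants $t$, so it commutes with $\dd$. It sends $\sigma b$ to $\psi(t)b$, and hence $\sigma(x)$ to $\psi(t)(x)$ for every $x\in L$. So $\psi(t)\in\Gamma$. By construction $(b,\psi(t)b)\in Y'$ and $h(b,\psi(t)b)=t$.

Conversely, let $\rho\in\Gamma$ with $(b,\rho b)\in Y'$. The local ring of $Y$ at this point is a localization of the ring generated by $L$ and $\sigma(L)$. Evaluation sends $x\sigma(y)$ to $x\rho(y)$, so again it commutes with $\dd$. The image $t=h(b,\rho b)$ of $c$ is thus constant. Now $j_1(b,\rho b)=(b,t)$ gives $\rho=\psi(t)$.
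\end{proof}

If $s\in S(C)$, then $\psi(s)$ and its inverse map $L$ into $L$, so $\psi(s)\in\gal(K/F)$.

\begin{proof}[Proof of Theorem \ref{th:main}]
Apply Lemma \ref{lem:chart} to the element $\tau$ of Lemma \ref{lem:fg}. In this case $\dim Y=2\dim X$. So $Y$ is an irreducible component of $X\times X$, and we can take $Y'$ open in $X\times X$. Call the resulting family $\varphi\colon W\to\Gamma$ and its image $U$. Note that $\dim W=\dim X$. The letters $g,g'$ will denote elements of $\gal(K/F)$. We claim:
\begin{itemize}
\item[$(\star)$] For every family $\psi$ on a variety $S$, the set $\psi^{-1}(gU)$ is open, and $(g\varphi)^{-1}\circ\psi$ is a morphism from this set to $W$.
\end{itemize}
Here $(g\varphi)^{-1}\colon gU\to W$ is the inverse of the bijection $w\mapsto g\varphi(w)$. Indeed, $g^{-1}\psi$ is a family, so $s\mapsto(b,g^{-1}\psi(s)b)$ has $L$-regular coordinates. The preimage of $Y'$ is open by Lemma \ref{lem:reg}(a). The composite with $h$ is $L$-regular and has constant values, so it is a morphism by Lemma \ref{lem:reg}(b).

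\emph{Finitely many sets $gU$ cover $\Gamma$.} Given $\sigma\in\Gamma$, take $S$ and $\psi$ from Lemma \ref{lem:chart}. Pick $s\in S(C)$ and $w\in W(C)$, and put $g=\psi(s)\varphi(w)^{-1}$. The open set $\psi^{-1}(gU)$ contains $s$, hence all generic points of $S$. So $\sigma\in gU$. Next, $\sigma\in gU$ says that $\sigma b$ lies in the open subset $\{y:(gb,y)\in Y'\}$ of $X_L$. As $X_L$ is Noetherian, finitely many $g$ suffice. We include $g=1$ among them.

\emph{The charts $g\varphi\colon W\to gU$ define an algebraic group.} By $(\star)$ applied to the families $g'\varphi$, the charts overlap in open sets and the transition maps are morphisms. Gluing gives a reduced scheme $G$ of finite type over $C$ and a bijection $\mu\colon\Gamma\to G(\CC)$. Now $(\star)$ says that $\mu\circ\psi$ is a morphism for every family $\psi$. By Lemmas \ref{lem:reg}(c) and \ref{lem:chart}(ii),
\[(v,w)\mapsto\varphi(v)^{-1}g^{-1}g'\varphi(w)\]
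is a family. So $(x,y)\mapsto x^{-1}y$ is a morphism $G\times G\to G$. Elements of $\gal(K/F)$, being families on a point, go to $G(C)$; in particular, the identity does. The diagonal is the preimage of the identity, so $G$ is separated. Thus $G$ is an algebraic group over $C$, of dimension $\dim X=\trdeg(K/F)$. Each point of $G(C)$ is $\mu(g\varphi(w))$ for some $w\in W(C)$, so $\mu(\gal(K/F))=G(C)$.

\emph{The action is definable.} As $a$ and $b$ are interdefinable over $F$, we may work with the orbit $\Gamma b$. The bijection $\rho b\mapsto\mu(\rho)$ is given, in the chart $gU$, by $y\mapsto h(gb,y)$ on the set where $(gb,y)\in Y'$. Its inverse is given there by the $L$-regular map $w\mapsto g\varphi(w)b$. So both are piecewise rational over $L\subseteq\dcl(Fa)$, with finitely many pieces. Through this bijection, the action is left multiplication in $G$.
\end{proof}

\subsection{Galois correspondence and primitive elements}

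For a definably closed intermediate ID-field $M$ of $K/F$, let $G_M\subseteq G(\CC)$ be the image under $\mu$ of the pointwise stabilizer of $M$. The following two results are Theorems 3.15 and 3.17 of \cite{Moreno}.

\begin{theorem}\label{th:corr}
Let $M$ be a definably closed intermediate ID-field of $K/F$.
\begin{enumerate}[(i)]
\item $K/M$ is strongly normal.
\item $G_M$ is a closed subgroup defined over $C$, isomorphic to $\Gal(K/M)$.
\item The map $M\mapsto G_M$ is injective.
\item $M/F$ is strongly normal if and only if $G_M$ is normal, and in that case $\Gal(M/F)\cong G(\CC)/G_M$.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $M=(M\cap L)^s$, and $M\cap L$ is finitely generated over $F$. The same holds with $M^a\cap K$ or $F^a\cap M$ in place of $M$. So conditions (1), (2) and (4) hold for both $K/M$ and $M/F$. Condition (3) passes to $K/M$, which proves (i).

The group $G_M$ is $\mu(\Gal(K/M))$. It is the common zero set of the $L$-regular functions $\mu(\sigma)\mapsto\sigma(x)-x$ with $x\in M\cap L$, which proves (ii). By Fact \ref{fact:U}(b) and Lemma \ref{lem:ext}, its fixed field in $K$ is $M$, which proves (iii).

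If $M/F$ is strongly normal, Lemma \ref{lem:ext} shows that restriction to $M\CC$ maps $\Gamma$ onto $\Gal(M/F)$, with kernel $\Gal(K/M)$. Conversely, suppose that $G_M$ is normal. Let $y=\sigma(x)$ with $\sigma\in\Gamma$ and $x\in M$, so that $\Gal(K/M)$ fixes $y$. Choose a finite tuple $c$ of constants with $y\in K(c)$. Any automorphism of $\UU$ over $M(c)$ agrees on $K(c)$ with an element of $\Gal(K/M)$, so it fixes $y$. Hence $y\in M(c)^s\subseteq M\CC$ by Lemma \ref{lem:basic}(c). This is condition (3) for $M/F$.
\end{proof}

\begin{theorem}\label{th:pet}
Suppose $F=F^a$. There is $\beta\in G(K)$ such that $K=F\dgen{\beta}^s$ and
\[\rho(\beta)=\beta\,\mu(\rho)\qquad\text{for all }\rho\in\Gal(K/F).\]
\end{theorem}
\begin{proof}
We specialize one argument of $h$, as in \cite{Moreno}. Here $F$ is separably closed and $L/F$ is regular. So $X$ is geometrically integral, $X(F)$ is dense in $X_L$, and $Y=X\times X$. Regard $h$ as a morphism $Y'\to G_F$ through the chart $\varphi$. If $\tau,\rho\in\Gamma$ and $(\tau b,\rho b)\in Y'$, then
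\[h(\tau b,\rho b)=\tau\bigl(h(b,\tau^{-1}\rho b)\bigr)=\mu(\tau)^{-1}\mu(\rho).\]
Fix $\rho$, and let $M$ be a small ID-field containing $L$, $\rho b$ and $\mu(\rho)$. Since $M\otimes_FL$ is a domain, there is $\tau\in\Gamma$ with $\tau b$ generic in $X$ over $M$. The formula above shows that
\[h(x,\rho b)=h(x,b)\,\mu(\rho)\]
holds at $x=\tau b$. It therefore holds wherever both sides are defined.

Choose $x_0\in X(F)$ with $(x_0,b)\in Y'$, and put $\beta=h(x_0,b)\in G(L)$. For every $\rho$ we get $(x_0,\rho b)\in Y'$ and $\rho(\beta)=h(x_0,\rho b)=\beta\mu(\rho)$. An automorphism of $\UU$ fixing $F$ and $\beta$ thus induces the identity of $\Gamma$. So $K=F\dgen{\beta}^s$ by Fact \ref{fact:U}(b).
\end{proof}

The element $\beta^{-1}$ obeys the rule $\rho(\beta^{-1})=\mu(\rho)^{-1}\beta^{-1}$ used in \cite{Moreno}. The statement there omits the closure $(\,\cdot\,)^s$, which has to be understood. Indeed, $F\dgen{\beta}\subseteq L$ is finitely generated and separable over $F$. If it is transcendental over $F$, its degree of imperfection exceeds $1$, so it cannot equal $K$.

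\section{Iterative differential Galois extensions}\label{sec:log}

Let $F$ be a non-trivial definably closed ID-field whose field of constants $C$ is algebraically closed, and let $G$ be any algebraic group over $C$. Write $\Arc G_e(M)$ for the kernel of $G(M[[\epsilon]])\to G(M)$. The map $\DD$ induces a group homomorphism $G(\UU)\to G(\UU[[\epsilon]])$. The \textbf{iterative logarithmic derivative} is
\[\ell D\colon G(\UU)\to\Arc G_e(\UU),\qquad\ell D(x)=\DD(x)\,x^{-1}.\]
The equality $\ell D(x)=\ell D(y)$ amounts to $\DD(x^{-1}y)=x^{-1}y$, that is, to $y\in x\,G(\CC)$.

\begin{definition}[{\cite[Definition 4.11]{Moreno}}]
Let $\alpha\in\Arc G_e(F)$. The equation $\ell D(x)=\alpha$ is \textbf{consistent} if it has a solution in $G(\UU)$. An \textbf{iterative differential Galois extension} for it is a field $K=F\dgen{a}^s$ with $\ell D(a)=\alpha$ and $C_K=C$.
\end{definition}

Let $a$ be a solution, and let $A$ be the $F$-algebra generated by its coordinates in an affine open set $V\subseteq G$. The point $\DD(a)=\alpha a$ of $G(A[[\epsilon]])$ reduces to $a$ modulo $\epsilon$, so it lies in $V(A[[\epsilon]])$. Hence $A$ is an ID-ring and $F\dgen{a}=F(a)$. The derivation on this field is determined by the equation.

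The next result is Theorem 4.12 of \cite{Moreno}. Its existence proof is the usual one from Picard--Vessiot theory; compare \cite{MvdP}.

\begin{theorem}\label{th:eu}
A consistent equation $\ell D(x)=\alpha$ has an iterative differential Galois extension, which is unique up to $F$-isomorphism.
\end{theorem}
\begin{proof}
(\emph{Existence}) Choose a solution $a$ with $\trdeg(F(a)/F)$ minimal. Suppose $c\in F(a)$ is a constant outside $C$. By linear disjointness, $c$ is transcendental over $F$. Invert one element of $A$ so that $c\in A$. By Chevalley's theorem, $c\colon\Spec A\to\mathbb{A}^1_F$ misses only finitely many points, so $c-\gamma$ is a non-unit for some $\gamma\in C$. A prime $\pp$ minimal over $c-\gamma$ is $\dd$-stable by Lemma \ref{lem:basic}(d). Embedding the fraction field of $A/\pp$ in $\UU$ over $F$ gives a solution of smaller transcendence degree, a contradiction. So $C_{F(a)}=C$. As $C$ is perfect, $F(a)^s$ has the same constants.

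(\emph{Uniqueness}) Suppose $a$ and $a'$ both generate Galois extensions, and write $a'=ac$ with $c\in G(\CC)$. Let $Z,Z'$ be the loci of $a,a'$ over $F$, and let $T$ be the locus of $c$ over $C$. By linear disjointness, $(a,c)$ is generic in $Z\times T$ and $(a',c)$ is generic in $Z'\times T$. So $(x,t)\mapsto(xt,t)$ maps $Z\times T$ isomorphically onto $Z'\times T$. For $t\in T(C)$, the solution $at$ is then generic in $Z'$. Thus $a'\mapsto at$ defines an isomorphism of ID-fields $F(a')\to F(at)=F(a)$ over $F$. By Fact \ref{fact:U}(a), it extends to $F(a')^s\to F(a)^s$.
\end{proof}

\section{Closing the circle}\label{sec:circle}

It remains to compare the two kinds of extension, which is done in Theorems 5.1 and 5.2 of \cite{Moreno}.

\begin{theorem}\label{th:equiv}
Every iterative differential Galois extension is strongly normal. Conversely, suppose $K/F$ is strongly normal and $F=F^a$. Then $K/F$ is an iterative differential Galois extension for an equation on the group $G$ of Theorem \ref{th:main}.
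\end{theorem}
\begin{proof}
Let $K=F(a)^s$ be a Galois extension for $\ell D(x)=\alpha$. Conditions (1) and (2) hold by definition. An $F$-embedding $\sigma$ sends $a$ to a solution, hence into $a\,G(\CC)$. So $\sigma(K)\subseteq(K\CC)^s=K\CC$, which is (3). Condition (4) holds because $F^a\cap K=(F^a\cap F(a))^s$ and $F^a\cap F(a)$ is finite over $F$.

For the converse, take $\beta$ from Theorem \ref{th:pet} and put $\alpha=\ell D(\beta)$. For every $\rho\in\Gal(K/F)$,
\[\rho(\alpha)=\ell D(\beta\mu(\rho))=\alpha.\]
In affine coordinates near the identity of $G$, the point $\alpha$ is a tuple of power series over $K$. Their coefficients are fixed by $\Gal(K/F)$, so they lie in $F$ by Lemma \ref{lem:ext} and Fact \ref{fact:U}(b). Hence $\alpha\in\Arc G_e(F)$, and $K=F\dgen{\beta}^s$ is a Galois extension for $\ell D(x)=\alpha$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Benoist} F.~Benoist, \emph{Th\'eorie des mod\`eles des corps munis d'une d\'erivation de Hasse}, Ph.D. thesis, Universit\'e Paris 7, 2005.

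\bibitem{BB} A.~Bia\l ynicki-Birula, \emph{On Galois theory of fields with operators}, Amer. J. Math. \textbf{84} (1962), 89--109.

\bibitem{vdD} L.~van den Dries, \emph{Weil's group chunk theorem: a topological setting}, Illinois J. Math. \textbf{34} (1990), 127--139.

\bibitem{KM} M.~Kamensky and R.~Moosa, \emph{Binding groups for algebraic dynamics}, arXiv:2405.06092.

\bibitem{Kolchin} E.~R.~Kolchin, \emph{Differential algebra and algebraic groups}, Academic Press, 1973.

\bibitem{Kovacic} J.~J.~Kovacic, \emph{The differential Galois theory of strongly normal extensions}, Trans. Amer. Math. Soc. \textbf{355} (2003), 4475--4522.

\bibitem{LSM} O.~Le\'on S\'anchez and D.~Meretzky, \emph{Parameterized D-torsors in differential Galois theory}, arXiv:2603.03658.

\bibitem{MvdP} B.~H.~Matzat and M.~van der Put, \emph{Iterative differential equations and the Abhyankar conjecture}, J. Reine Angew. Math. \textbf{557} (2003), 1--52.

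\bibitem{Moreno} J.~Moreno, \emph{Iterative differential Galois theory in positive characteristic: a model theoretic approach}, arXiv:0907.4559.

\bibitem{Okugawa} K.~Okugawa, \emph{Differential algebra of nonzero characteristic}, Lectures in Mathematics 16, Kinokuniya, 1987.

\bibitem{Pillay} A.~Pillay, \emph{Differential Galois theory I}, Illinois J. Math. \textbf{42} (1998), 678--699.

\bibitem{Poizat} B.~Poizat, \emph{Une th\'eorie de Galois imaginaire}, J. Symbolic Logic \textbf{48} (1983), 1151--1170.

\bibitem{Poizat2} B.~Poizat, \emph{Stable groups}, Math. Surveys Monogr. 87, Amer. Math. Soc., 2001.

\bibitem{Ramanujam} C.~P.~Ramanujam, \emph{A note on automorphism groups of algebraic varieties}, Math. Ann. \textbf{156} (1964), 25--33.

\bibitem{Serre} J.-P.~Serre, \emph{Groupes proalg\'ebriques}, Publ. Math. IH\'ES \textbf{7} (1960), 5--67.

\bibitem{Weil} A.~Weil, \emph{On algebraic groups of transformations}, Amer. J. Math. \textbf{77} (1955), 355--391.

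\bibitem{Ziegler} M.~Ziegler, \emph{Separably closed fields with Hasse derivations}, J. Symbolic Logic \textbf{68} (2003), 311--318.

\end{thebibliography}

\end{document}
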